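\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cA}{{\cal A}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Exact dislocation free energy and the critical endpoint of melting\\
in the random stress model of vortex lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study interacting directed dislocations in a vortex lattice with quenched
random stresses. In a limit of many lines with small Burgers vector we calculate
their free energy exactly, prove that the first-order melting line has a
{\em critical endpoint}, and locate that point. Without taking this limit, we
prove that the Bragg glass is stable against arbitrary ensembles of directed
dislocations, and obtain a Lindemann criterion that is necessary and sufficient
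up to constants.
\end{abstract}
\maketitle

A clean flux line lattice melts into a vortex liquid (VL) by a first-order
transition \cite{melt}. Weak point disorder is expected to turn the lattice into
a Bragg glass (BrG), which is logarithmically rough and has no large
dislocations \cite{BrG}, while stronger disorder produces an amorphous vortex
glass (VG). The stability of the BrG rests on variational and scaling arguments
\cite{KNH,Fisher}, the most refined being Fisher's estimate for one optimized
dislocation. Kierfeld and Vinokur (KV) \cite{KV} described all three phases as
minima of a free energy $f(\rho)$ for directed dislocations of density $\rho$ in
a random stress field. They attributed the endpoint of the melting line observed
in YBCO \cite{Lopez} to the merging of two minima. Their $f(\rho)$, however, is
assembled from estimates of a screening length and of a typical pinning energy,
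and contains undetermined coefficients. Later theories use energy balances of the
Lindemann type \cite{MB}, or approximate treatments of Ginzburg-Landau and
lattice defect models, which give one unified first-order line instead
\cite{LR,DK}. A random stress model has been simulated at zero and at maximal
disorder \cite{Lidmar}. To our knowledge, neither the endpoint nor the stability
of the BrG against an interacting {\em ensemble} of lines has been derived from a
dislocation Hamiltonian without uncontrolled approximations.

In this Letter we derive both for a lattice version of the KV model.
(i) We obtain $f(\rho)$ {\em exactly}, for all temperatures and disorder
strengths, in the limit where the number of lines grows like $N$ and their
Burgers vector shrinks like $N^{-1/2}$.
(ii) For every $N$, including the physical value $N=1$, we prove the existence
of a dislocation-free BrG. For $N=1$ we also prove a matching condition for its
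destruction. The threshold grows like the fourth power of the stress amplitude,
whereas the KV functional gives the first power.
(iii) We prove that the first-order line of the exact $f(\rho)$ terminates at a
critical point. For a dilute melt we give its position and the vanishing of the
density jump in closed form.

We adopt the uniaxial, isotropized elasticity of KV with modulus $K$, on a
periodic cubic lattice of unit spacing with $V=L^3$ sites, where $L$ is a power
of two. The magnetic field points along $(111)$. A directed dislocation is a
closed path with steps $e_1,e_2,e_3$, so it threads the sample and its length is
a multiple of $L$. Let $j_i^\pm(x)\ge0$ count the lines of either sign on the
bond from $x$ to $x+e_i$. Lines are conserved,
$n^\pm(x)=\sum_i j^\pm_i(x)=\sum_i j_i^\pm(x-e_i)$, and the Burgers current
$b=j^+-j^-$ is neutral, $\sum_x b(x)=0$. With $n=n^++n^-$ and $\rho(x)=n(x)/N$,
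the partition sum is
\begin{gather}
Z=\sum_{j}W e^{-\cH/T},\qquad
W=\prod_{x,\pm}\frac{3^{-n^\pm}\,n^\pm!}{j_1^\pm!\,j_2^\pm!\,j_3^\pm!},
\nonumber\\
\cH=\sum_x\left[\mu\rho(x)+v\rho(x)^3\right]+\frac{K}{2N}E(b)
+\frac{(b,g)}{\sqrt N}.
\label{H}
\end{gather}
Here $(\cdot,\cdot)$ is the scalar product of bond fields and $E(b)=(b,Gb)$. The
Green's function is $G=1/\hat k^2$, with $\hat k^2=\sum_i\hat k_i^2$,
$\hat k_i=|d_i|$ and $d_i=e^{ik_i}-1$. The random potential $g$ is centered and
Gaussian, with spectrum $\delta_{ij}\Sigma(k)/\hat k^2$ for $k\ne0$, where
\begin{equation}
\Sigma(k)=\frac{\Delta K^2}{\hat k}\,\min\{1,(\hat kR_a)^{-2\zeta}\},
\qquad 0<\zeta<\tfrac12 .
\label{Sigma}
\end{equation}
This stress spectrum produces random manifold roughness $\zeta$ below the
positional correlation length $R_a$ and logarithmic roughness above it. KV have
$\zeta=1/5$ and $\Delta=1/2$, with $R_a$ decreasing at high fields.

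For $N=1$ the last two terms of (\ref{H}) are the dislocation Hamiltonian of KV.
The parameter $\mu$ is the core energy minus the line entropy term, and is
lowered by heating. We depart from KV in one respect: the steric cost
$\propto\rho^3$, which they obtain from hard cores and glide planes, enters as a
local repulsion $v>0$.

Let $F_L=-T\,\overline{\ln Z}/V$ be the quenched free energy density. Our first
result is that $\liminf_LF_L$ and $\limsup_LF_L$ both tend to
$\min_{\rho\ge0}f(\rho)$ as $N\to\infty$, where
\begin{equation}
f(\rho)=\mu\rho+v\rho^3+\sum_{\alpha=1,2}\int_k\left[
\frac T2\ln\left(1+\frac{\kappa}{\omega_\alpha}\right)
-\frac{\Sigma(k)}{2K}\,\frac{\kappa}{\omega_\alpha+\kappa}\right],
\qquad \kappa=\frac{K\rho}{3T}.
\label{f}
\end{equation}
Here $\int_k$ is the Brillouin zone average, $\omega_1=\hat k^2$, and
$\omega_2=3|1-p(k)|^2$, where $p(k)=\frac13\sum_ie^{ik_i}$ is the symbol of one
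random step. Since $F_L$ is concave in $\mu$, the mean density
$\partial F_L/\partial\mu$ converges to the minimizer of $f$ wherever that is
unique. The logarithm in (\ref{f}) has the form known from the charged Bose gas
\cite{Foldy} and from fluctuation-induced first-order transitions \cite{HLM}.
Gaussian screening by dislocations was used as an approximation in
Ref.~\cite{MN}. We prove (\ref{f}) by matching bounds, in the spirit of
Ref.~\cite{LP}.

Put $B=b/\sqrt N$. In terms of the strain $w=\curl^*GB$, for which $\curl w=B$,
and the transverse stress $\sigma=\curl^*g$, the last two terms of (\ref{H})
equal
\begin{equation}
\frac K2\|w+\sigma/K\|^2-\frac{\|\sigma\|^2}{2K}.
\label{square}
\end{equation}
Let $P$ project each vector onto the plane normal to $(111)$. On the
divergence-free modes, $d^\dagger B=0$, the form $|PB|^2$ has the eigenvalues
$\omega_\alpha/\hat k^2$. The operator $S=P\curl\curl^*P$ has the symbol
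$P(\hat k^2-dd^\dagger)P$, with eigenvalues $\omega_\alpha$ on the range of $P$.
If $k_z$ is the component of $k$ along the field, then
\begin{equation}
\omega_2=\tfrac13\Big(\sum_i\sin k_i\Big)^2+\tfrac1{12}\hat k^4
\asymp k_z^2+|k|^4 ,
\label{omega}
\end{equation}
where $\asymp$ means equality up to bounded factors. Below, $o(V)$ refers to
disorder averages in the limit $L\to\infty$ followed by $N\to\infty$.

To bound $F_L$ from {\em above}, fix $\rho>0$ and put
$j_0=\lfloor N\rho/6\rfloor$. We keep only the configurations
$j^\pm=j_0+\xi^\pm$ with $\|\xi^\pm\|_\infty\le N^{3/5}$, where $\xi^\pm$ lie in
the lattice $\cA$ of curls of integer fields. They have $\rho(x)=\rho+o(1)$.
Stirling's formula, whose error here is $O(N^{-1/5})$ per site, gives
\begin{equation}
W=e^{o(V)}\prod_\pm\Big(\frac{\sqrt3}{2\pi j_0}\Big)^{V}
\exp\Big(-\frac{\|P\xi^\pm\|^2}{2j_0}\Big).
\label{Stirling}
\end{equation}
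The restricted sum is at least $e^{o(V)}$ times the unrestricted Gaussian
integral, normalized by the cell volume of $\cA$ for each sign. This takes three
steps.

(a) Every point in the linear span of $\cA$ differs from a point of $\cA$ by the
curl of a field bounded by $1/2$. By (\ref{square}) the exponent is a squared
norm up to a constant, and such a displacement changes the norm by
$O(\sqrt{V/N})$. Passing from the sum to an integral thus costs a factor
$1+N^{-1/2}$ in the squared norm and an additive $O(V/\sqrt N)$.

(b) The integrand is maximal at $\xi^\pm=\pm\frac12\sqrt N\curl w_*$, where mode
by mode $w_*=-\kappa\sigma/[K(\omega_\alpha+\kappa)]$. This Gaussian field has
bounded variance per site. Truncating its components at $\pm N^{1/20}$ costs
$o(V)$, because the exponent has a bounded Hessian in $w$.

(c) Around the truncated center we keep a box of half-width $N^{11/20}$. The
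linear term in the exponent may be dropped, since the box is symmetric and
$\cosh\ge1$. Each coordinate then has variance at most
$j_0V^{-1}\sum_{k\neq0}(1+\hat k^2/\omega_2)$, which is $O(N)$ by (\ref{omega}).
For a centered Gaussian vector the probability of a symmetric box is at least the
product of the marginal probabilities \cite{Sidak}. Our box therefore has
probability $e^{o(V)}$.

It remains to do the integral. The lattice $\cA$ has rank $2(V-1)$. By
Kirchhoff's theorem the squared cell volume of the lattice of all integer cycles
is the number of spanning trees, $V^{-1}\prod_{k\ne0}\hat k^2$. Removing the
three windings changes this by a power of $L$. For each sign, (\ref{Stirling})
thus integrates to $e^{o(V)}\prod_{k\ne0}|1-p(k)|^{-1}$. This is $e^{o(V)}$,
because $\int_kp^t=0$ for all $t\ge1$ and hence $\int_k\ln|1-p|=0$. Under the
normalized weight, mode $\alpha$ of $B$ has variance
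$\rho\hat k^2/3\omega_\alpha$. Averaging
$\exp\{-[\frac K2(B,GB)+(B,g)]/T\}$ over these modes produces the two integrals
in (\ref{f}). Hence $F_L\le f(\rho)+o(1)$.

To bound $F_L$ from {\em below}, we must also exclude any gain from inhomogeneous
states. We first make the energy local. Put $Y=PB$ and $y=P\curl\sigma/K$. The
field $y$ has the bounded continuous spectrum $\Sigma S/K^2$. Divide the sample
into large cubes of side $M'$, a power of two. Inside each, place small cubes $Q$
of side $M$, separated by one layer of sites and staying a distance
$2\sqrt{M'}$ from the faces. For any test field $\psi$,
\[
\|w+\sigma/K\|^2\ge2(\psi,Y+y)-(\psi,S\psi).
\]
The operator $S$ does not couple different small cubes. Denoting its restriction
to $Q$ by $S_Q$, we obtain for $0<\delta<v$
\begin{equation}
\|w+\sigma/K\|^2\ge\sum_Q\big(Y+y,(S_Q+\delta)^{-1}(Y+y)\big)_Q .
\label{local}
\end{equation}
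We also use $\mu\rho+v\rho^3\ge U(\rho)+\delta\rho/2+\delta\rho^2$, where
$U=(\mu-\delta)\rho+(v-\delta)\rho^3$ is convex and bounded below.

Now cut the torus along three coordinate planes. Given the flows through the
cuts, $W$ is the probability of the configuration when all lines take independent
uniform steps. Once (\ref{local}) is inserted, dropping periodicity and
neutrality only increases $Z$. The term $\delta\rho/2$ makes the sum over flows
through the cuts converge, to $e^{O(L^2)}$ at fixed $N$. Lines enter a large cube
only through its three lower faces, so the cubes can be generated one after
another. Each then contributes at most the supremum, over its inflow, of its mean
Boltzmann factor.

Let $N\to\infty$ in one large cube, at fixed $y$. If the inflow divided by $N$ is
unbounded, the repulsion sends the Boltzmann factor to zero. Otherwise we pass to
a subsequence on which it converges, and apply the law of large numbers and the
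central limit theorem site by site. The density tends to a deterministic solution
of $\rho(x)=\frac13\sum_i\rho(x-e_i)$. The $Y(x)$ tend to independent centered
Gaussians with covariance $\rho(x)P/3$. The Boltzmann factor is bounded and
continuous, so its mean converges, and $Q$ contributes the free energy
\begin{equation}
\Psi_Q=\frac T2\ln\frac{\det(S_Q+\delta+\kappa)}{\det(S_Q+\delta)}
+\frac K2\big(y,(S_Q+\delta+\kappa)^{-1}y\big)_Q\ \ge 0,
\label{Psi}
\end{equation}
in which $\kappa$ is the diagonal matrix $K\rho(x)/3T$.

The density varies slowly. Indeed, iterate its equation
$t=\lfloor\sqrt{M'}\rfloor$ times. The $t$-step distributions started at $x-e_i$
and at $x-e_j$ differ by $O(t^{-1/2})$ in $\ell^1$. Hence the $\ell^2$ norm of
$\nabla\rho$ on the small cubes is at most $Ct^{-1/2}\|\rho\|$, where
$\|\rho\|$ refers to the large cube. Replacing $\rho$ by its mean in each $Q$
does not increase $\sum U$, and changes $\sum\Psi_Q$ by at most
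\[
C_{M,\delta}\,t^{-1/2}\Big[\|\rho\|^2+\sum_Q(1+\|y\|_Q^2)^2\Big].
\]
For large $M'$ the first part is absorbed by the term $\delta\rho^2$, and the
second has mean $o(M'^3)$. The free energy of a cube is bounded below and
continuous in $y$, so Fatou's lemma applies to the disorder average. Letting $L$,
$N$ and $M'$ tend to infinity in this order gives
\begin{equation}
\liminf F_L\ge\frac{\overline{\min_\rho\,[M^3U(\rho)+\Psi_Q(\rho)]}}{(M+1)^{3}}
-\frac1K\int_k\Sigma-O(1/M),
\label{lower}
\end{equation}
where $\rho$ is now a constant.

As $M\to\infty$ we approximate the logarithm and the resolvent in (\ref{Psi})
uniformly by polynomials in $S_Q$. These agree with the same polynomials in $S$
away from the surface of $Q$. The quadratic form in $y$ has variance $O(M^3)$.
Therefore, in probability,
\[
\frac{\Psi_Q}{M^3}\to\sum_\alpha\int_k\left[
\frac T2\ln\Big(1+\frac\kappa{\omega_\alpha+\delta}\Big)
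+\frac{\Sigma}{2K}\,\frac{\omega_\alpha}{\omega_\alpha+\delta+\kappa}\right].
\]
Each term is monotone in $\rho$ with a continuous limit, so the convergence is
uniform on the bounded range of $\rho$ selected by $U$. Finally, as
$\delta\downarrow0$ the function being minimized in (\ref{lower}) increases to
$f$, and by Dini's theorem its minimum tends to $\min f$. This proves (\ref{f}).

In a clean sample, (\ref{f}) gives first-order melting. For small $\kappa$ the
relevant wave vectors are $k_z\sim\kappa^{1/2}$ and $k_\perp\sim\kappa^{1/4}$.
There $\omega_2\simeq k_z^2+u^2$ with $u=k_\perp^2/\sqrt{12}$, and the measure is
$(dk_z/2\pi)(\sqrt3\,du/2\pi)$. Thus
$\int_k(\omega_2+\kappa)^{-2}\simeq\sqrt3/8\pi\kappa$, and the mode $\alpha=1$ is
negligible. The disorder-free part of $f$ becomes
\begin{equation}
f_0\simeq\tilde\mu\rho+\epsilon_0\rho\ln(1/\rho)+v\rho^3,\qquad
\epsilon_0=\frac{K}{16\sqrt3\,\pi},
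\label{f0}
\end{equation}
where $\tilde\mu-\mu$ is independent of $\rho$. A term of this form is the
established mechanism for dislocation melting \cite{YI,KV}. Since
$f_0'(0^+)=+\infty$, the density leaves zero by a jump, to the minimizer of
$f_0/\rho$. For large $v$ this is $\rho_m=(\epsilon_0/2v)^{1/2}$.

With disorder, the last term of (\ref{f}) is of order $-\rho^{3/4}$ at small
$\rho$, so at $N=\infty$ some dislocations are always present. The BrG must be
sought at finite $N$. Let $R_a\ge2$, and let $C,c,C_0,C_1$ denote positive
constants that depend only on $\zeta$. Put
\begin{equation}
\eta=C_0\,(N\Delta)^{1/2}(\ln R_a)^{-1/4}.
\label{eta}
\end{equation}
Our second result is that the sample contains {\em no} dislocation, with
probability tending to one as $L\to\infty$, if
\begin{equation}
\eta<1\ \text{ and }\ \mu>\eta K,\qquad\text{or}\qquad
\eta\ge1\ \text{ and }\ \mu>CN^2\Delta^2K .
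\label{stable}
\end{equation}
The amplitude $\Delta$ need not be small. For $N=1$, $\mu\ge K$ and $v,T\le K$
we also prove a converse, and obtain the Lindemann criterion
\begin{equation}
\ln R_a+\frac\mu K\ \begin{cases}
\ \ge C\Delta^2: & \text{no dislocations},\\
\ \le c\,\Delta^2: & \text{positive dislocation density}.
\end{cases}
\label{Lindemann}
\end{equation}

Stability requires a bound on $(b,g)$ for all configurations at once, including
those whose lines screen one another. We combine two estimates. The first says
that the net line length surviving at scale $r$ is at most $CE(b)/\ln r$. It is a
lattice analogue of known bounds for Ginzburg-Landau vortices \cite{JS}. The
second says that $m$ octaves of disorder yield at most $Cm^{3/4}$ per unit
length. It extends to space curves the planar bound of Leighton and Shor
\cite{LS}. The use of inscribed polygons and rounded vertices comes from that
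work and its successors \cite{DW,OPW}. The proof has five steps, in which we
measure $g$ in units of $K\sqrt\Delta$ and write $\cN=\sum_xn(x)$.

(a) We split the disorder into octaves. Take a smooth $\varphi\ge0$ of unit
integral, supported in the ball of radius $1/8$, and set
$\varphi_u(x)=u^{-3/2}\varphi(x/u)$ for $u=1,2,4,\dots,L$. Let $g_u$ be the
convolutions of $\varphi_u$ with independent vector white noises on the continuum
torus. Consider the bond integrals of $C\sum_u\min\{1,(u/R_a)^\zeta\}\,g_u$.
Their covariance dominates that of $g$, as the single term with
$\pi<u|k|\le2\pi$ shows. Increasing a Gaussian covariance cannot raise the
probability of a symmetric convex set \cite{Anderson}, so it suffices to bound
$|(b,g)|$ for this larger field.

For $m=1,2,4,\dots$ put $\ell=2^m$ and collect the octaves with
$\ell\le u<\ell^2$, adding $u=1$ to the first group. Their amplitudes are at most
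$Ca_m$, where $a_m=\min\{1,(\ell^2/R_a)^\zeta\}$. Write their sum as
$a_mg^{(m)}$. We claim that, with probability at least $1-C/L$, all
configurations satisfy
\begin{equation}
|(b,g^{(m)})|\le C\,m^{-1/4}\min\{m\cN,\ \cN+E(b)\}.
\label{group}
\end{equation}

(b) We bound the coarse-grained length. For dyadic $r\le L$ let
$A_r=A_r^{1}A_r^{2}$, where $A^i_r=r^{-1}\sum_{t=0}^{r-1}\tau_i^t$ and $\tau_i$
is the unit translation. Then $\Phi=r^2A_rb_3$ is the integer flux through an
$r\times r$ square. Define $\Lambda_3(r)=\|A_rb_3\|_1$, define $\Lambda_1$ and
$\Lambda_2$ likewise, and let $\Lambda=\sum_i\Lambda_i$. These quantities are
nonincreasing in dyadic $r$, and $\Lambda(1)\le\min\{\cN,12E(b)\}$ because $b$ is
integer.

For integer $\Phi$ and any real $\Phi'$ we have
$|\Phi|\le4\Phi'^2+2|\Phi-\Phi'|$. We choose $\Phi'=A_{r/8}\Phi$ and expand
$1-A_{r/8}$ dyadically in each direction, using
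\[
A_r^i(A_s^i-A_{2s}^i)=\frac{s}{2r}(A_s^i)^2(1-\tau_i^r).
\]
For $r\ge8$, with $s$ dyadic, this gives
\begin{equation}
\Lambda_3(r)\le4r^2\|A_{r/8}A_rb_3\|^2+4\sum_{s\le r/16}\frac sr\,\Lambda_3(s).
\label{rec}
\end{equation}
Sum over $r$. The last term contributes at most $\frac12\sum_s\Lambda_3(s)$ and
is absorbed on the left. With $\hat k_{12}^2=\hat k_1^2+\hat k_2^2$, the Fourier
multiplier of the first term sums to at most
$C\sum_rr^2\min\{1,(r\hat k_{12})^{-4}\}\le C/\hat k_{12}^2$. Vanishing
divergence implies $\hat k^2|b_3(k)|^2\le\hat k_{12}^2|b(k)|^2$. Thus
$\sum_r\Lambda(r)\le CE(b)$, and monotonicity gives
$\Lambda(r)\le CE(b)/\log_22r$. From now on $r=2^{\lfloor m/4\rfloor}$, so that
\begin{equation}
\Lambda(r)\le\min\{\cN,\ CE(b)/m\}.
\label{length}
\end{equation}

Tile the sample by cubes of side $r$, and move each site $x$ to the lowest corner
$\bar x$ of its cube. This maps $b$ to a conserved integer current $b'$, which
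carries on each coarse bond the net flux through the corresponding face. The
average of $\|b'\|_1$ over the positions of the tiling is $\Lambda(r)$, so we may
choose the tiling with $\|b'\|_1\le\Lambda(r)$. The difference $b-b'$ is the sum,
weighted by $b$, of the quadrilaterals $x,x',\bar x',\bar x$ built on the bonds
$xx'$. Their sides $x\bar x$ cancel by conservation. By Stokes' theorem the
circulation of $g^{(m)}$ around a quadrilateral has variance at most
$Cr^4/\ell^2\le C/\ell$.

(c) We decompose the integral along a path. Let $s_0=2^I$ be the largest octave
in the group, so $m\le I<2m$. Let $\gamma$ be any lattice path of $s_0$ steps. It
need not be directed or self-avoiding. Choose a power of two $\beta\le1$ with
$\beta\asymp m^{-1/2}$. Put $s_i=2^{-i}s_0$, and let $[t]_i$ be $\gamma(t)$
rounded to the grid $\beta s_i\mathbb Z^3$. To a dyadic parameter interval
$J=[t_0,t_1]$ of length $s_J=s_i\ge2$ and midpoint $t_*$ we attach the pentagon
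\[
\Gamma_J:\quad[t_0]_i\to[t_0]_{i+1}\to[t_*]_{i+1}\to[t_1]_{i+1}\to[t_1]_i
\to[t_0]_i .
\]
No rounding occurs at level $I$, so $\gamma=\gamma_0+\sum_J\Gamma_J$. Here
$\gamma_0$ runs from $[0]_I$ through the successive roundings to $[0]_0$, then
straight to $[s_0]_0$, and on through the roundings to $[s_0]_I$. If $J_i(t)$ is
the interval of level $i$ containing step $t$, then
\begin{equation}
\int_\gamma g^{(m)}=\int_{\gamma_0}g^{(m)}+\sum_{t=1}^{s_0}X_t,\qquad
X_t=\sum_{i<I}\frac1{s_i}\oint_{\Gamma_{J_i(t)}}g^{(m)} .
\label{chain}
\end{equation}

Let $h_J=|\gamma(t_*)-\frac12\gamma(t_0)-\frac12\gamma(t_1)|$ and
$q_J=1+\lfloor h_J/\beta s_J\rfloor$, and put $q(t)=\sum_iq_{J_i(t)}\ge m$.
Bessel's inequality for the Haar expansion of $\dot\gamma$ gives
$\sum_J4h_J^2/s_J\le s_0$. Since $\sum_Js_J=Is_0$, the Cauchy-Schwarz inequality
yields
\begin{equation}
\sum_tq(t)\le Is_0+\beta^{-1}\sum_Jh_J\le Cms_0 .
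\label{qsum}
\end{equation}

The pentagon $\Gamma_J$ is spanned by three triangles of length $O(s_J)$ and
width $O(\lambda_J)$, where $\lambda_J=q_J\beta s_J$. The $L^1$ and $L^\infty$
norms of $\Gamma_J*\varphi_u$ are at most $Cs_Ju^{3/2}$ and $Cu^{-1/2}$. For
$u>\lambda_J$, Stokes' theorem improves each by a factor $\lambda_J/u$. Their
product bounds the variance:
\begin{equation}
\Var\oint_{\Gamma_J}g_u\le Cs_Ju\,\min\{1,\lambda_J/u\}^2 .
\label{var}
\end{equation}
We label the nested intervals in $X_t$ by their levels. Summing over $u$, the
covariance of the circulations at levels $i\le j$ is at most
$C(s_is_j)^{1/2}\lambda_i^{1/4}\lambda_j^{3/4}$ in modulus. Division by $s_is_j$
leaves $C\beta q_i^{1/4}q_j^{3/4}2^{-(j-i)/4}$, so
\begin{equation}
\Var X_t\le C\beta\,q(t).
\label{varX}
\end{equation}
Similarly, a straight segment of length $s\le Cs_0$ has variance at most
$Css_0$. Adding standard deviations gives
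$\Var\int_{\gamma_0}g^{(m)}\le Cs_0^2$.

(d) We count these variables for a given starting site $x$. There are at most
$e^{Cm}$ choices of $\gamma_0$. Given its long side and $q_J$, a pentagon and the
half to be refined next can be chosen in at most $Cq_J^3$ ways. There are at most
$2^q$ sequences $(q_i)$ with sum $q$. Hence at most $e^{Cq}$ variables $X_t$ have
$q(t)=q$. Including all positions of the tiling, there are also at most $e^{Cm}$
quadrilaterals at $x$.

Each variable thus has a label $q\ge m$ and variance at most $C\nu^2q$, and at
most $e^{Cq}$ variables share a label. For $X_t$ we take $\nu=\beta^{1/2}$. For
$\gamma_0$ we take $q=m$ and $\nu=s_0m^{-1/2}$, and for the quadrilaterals $q=m$
and $\nu=(\ell m)^{-1/2}$. Let $\chi(x)\ge0$ be the smallest number such that all
these variables are bounded in modulus by $\nu[C_1q+\chi(x)]$. For large $C_1$,
the Gaussian tail and a union bound give
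\begin{equation}
\Pr[\chi(x)>z]\le\sum_{q\ge m}2e^{Cq-C_1q-z}\le\ell^{-100}e^{-z},\qquad z\ge0 .
\label{tail}
\end{equation}
By (\ref{chain}) and (\ref{qsum}), every path of $s_0$ steps from $x$ obeys
$|\int_\gamma g^{(m)}|\le Cs_0[m^{3/4}+\chi(x)]$.

Decompose $b'$ into closed paths of total length $\|b'\|_1$. The integral around
a closed path is $1/s_0$ times the sum of the integrals over all its arcs of
$s_0$ steps, a short path being traversed repeatedly. Adding the quadrilaterals,
we find
\begin{equation}
|(b,g^{(m)})|\le C\Big[m^{3/4}\Lambda(r)+\sqrt{m/\ell}\;\cN
+\sum_xn(x)\chi^*(x)\Big],
\label{assembled}
\end{equation}
where $\chi^*(x)=\sum_{|x'-x|_\infty\le2r}\chi(x')$. In the last term we used
that each unit of coarse flux is carried by a nearby line.

(e) We show that rare regions contribute little. With probability at least
$1-C/L$, the sum of $\chi^*$ along {\em every} directed path of $L$ steps is at
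most $CL/\ell$. For $\ell\ge L^{1/25}$ this is immediate, since by (\ref{tail})
$\chi$ vanishes everywhere with probability at least $1-1/L$.

For smaller $\ell$, cut the path into pieces of $\ell^8$ steps. Cover the
$2r$-neighborhood of each piece by a cube of side $7\ell^8$ centered on the grid
$\ell^8\mathbb Z^3$. There are at most $L^3C^{L/\ell^8}$ such coverings, each
with at most $CL\ell^{16}$ sites. The variable $\chi(x)$ depends only on the
noise within distance $C\ell^2$ of $x$. The sites therefore split into $C\ell^6$
sublattices, on each of which the $\chi(x)$ are independent. By (\ref{tail}),
$\overline{e^{\chi/2}}\le1+\ell^{-100}$. Markov's inequality then bounds
$\sum\chi$ by $CL/\ell^8$ for all coverings and sublattices at once, except with
probability $C/L$. A site lies within distance $2r$ of at most $Cr$ points of a
directed path. The sum of $\chi^*$ is thus at most $Cr\ell^6L/\ell^8\le CL/\ell$.

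Every dislocation consists of such paths, so the last term of (\ref{assembled})
is at most $C\cN/\ell$. Together with (\ref{length}) this proves (\ref{group}).

There are $O(\ln\ln L)$ groups, so (\ref{group}) holds for all of them with
probability tending to one. Groups with $\ell^4\le R_a$ have
$a_m\le R_a^{-\zeta/2}$, and all others have $m>\frac14\log_2R_a$. Hence
$\sum_ma_mm^{-1/4}\le C(\ln R_a)^{-1/4}$. Restoring units, we obtain
\begin{equation}
\frac{|(b,g)|}{\sqrt N}\le\frac{\eta K}{N}\Big[\tfrac12E(b)+\cN\Big].
\label{uniform}
\end{equation}
For $\eta\ge1$ we instead use the first entry of (\ref{group}) when
$m\le CN^2\Delta^2$, and the second otherwise. The right side of (\ref{uniform})
is then replaced by $(K/N)[\frac12E(b)+CN^2\Delta^2\cN]$. In both cases
(\ref{stable}) implies $e^{-\cH/T}\le z^{\cN}$ for some $z<1$. MacMahon's master
theorem sums $Wz^\cN$ over all conserved flows to $\det(1-zp)^{-2}$. No closed
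directed walk is shorter than $L$, so
\[
0\le\ln Z\le2\sum_{t\ge L}\frac{z^t}{t}\,{\rm tr}\,p^t
\le\frac{2Vz^L}{1-z}\to0 .
\]
The empty configuration has weight one, which proves (\ref{stable}) and the first
line of (\ref{Lindemann}). The argument bounds each configuration separately. It
therefore remains valid if hard cores and glide planes are imposed.

For the converse we use a theorem on up-right matchings \cite{RT}. Take two sets
of $n$ independent uniform points in a square, and match as many points of the
first set as possible to points of the second lying above and to the right. With
probability close to one, the number left over is of order $n^{1/2}\ln^{3/4}n$.
By Hall's theorem this number is the largest excess of the first set over the
second in a region above a monotone staircase.

We need the Gaussian version. Let ${\cal G}_M$ be the mean of the maximal sum
above a staircase in an $M\times M$ array of independent standard Gaussians.
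Choose $n=\lceil M^2\ln M\rceil$, so that the fullest cell of an $M\times M$ grid
holds $O(\ln M)$ points on average. Rounding the staircase to the grid costs
$O(M\ln M)$. Symmetrization and the contraction principle bound the remaining
mean excess by $C(\ln M)^{1/2}{\cal G}_M$. Hence
${\cal G}_M\ge cM\ln^{3/4}M$ for large $M$.

Let $M$ and $R$ be powers of two with $R_a\le R<2R_a$, and now put $\ell=MR$.
Tile every $\ell$th plane normal to $e_3$ by squares of side $\ell$. In each
square, run a positive line between opposite corners along a directed staircase
of mesh $R$, and a negative line between the same corners along two sides. The
pieces join into a neutral directed configuration with bounded $n(x)$ and
$\cN=4V/\ell^2$.

As $L\to\infty$, the circulations of $g$ around the plaquettes of one plane have
the spectrum $\int(dk_3/2\pi)\,\hat k_{12}^2\Sigma/\hat k^2$. By (\ref{Sigma})
this is at least $c\Delta K^2$ for $|k_1|,|k_2|\le\pi/R$. A function that is
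constant on $R\times R$ cells has a fixed fraction of its squared norm in this
range. The covariance matrix of the cell circulations is therefore at least
$c\Delta K^2R^2$. Adding independent centered noise cannot lower a mean maximum,
so the best staircase gains on average at least $cK\sqrt\Delta\,R\,{\cal G}_M$
per square.

To bound the elastic energy, write
$G=\int_0^{\ell^2}e^{-t\hat k^2}dt+Ge^{-\ell^2\hat k^2}$. A ball of radius
$1\le s\le\ell$ contains line length $O(s)$, so the first part contributes at
most $C\cN\int_0^{\ell^2}dt/(1+t)$. In the second part we write $b=\curl\psi$,
where $\psi$ is the indicator of the enclosed plaquettes. This part is at most
$(\psi,e^{-\ell^2\hat k^2}\psi)\le C\cN$. Thus $E(b)\le C\cN\ln\ell$. Since
$W\ge3^{-\cN}$, this one configuration gives, for $N=1$,
\begin{equation}
\ell^2\limsup_LF_L\le C\,[\mu+v+T+K\ln(MR_a)]-cK\sqrt\Delta\,\ln^{3/4}M .
\label{trial}
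\end{equation}
Choose $\ln M$ to be a small multiple of $\Delta^2$. The right side is then
negative under the second condition of (\ref{Lindemann}), which also ensures that
$M$ is large. On the other hand, $F_L\to0$ at large $\mu$ by (\ref{stable}),
because (\ref{square}) bounds $\ln Z$ by $\|\sigma\|^2/2KT+o(1)$ on the
exceptional samples. Concavity in $\mu$ now gives a positive density and
completes the proof of (\ref{Lindemann}).

The KV functional credits a line with the typical energy fluctuation on a single
scale. That would put the threshold in (\ref{Lindemann}) at a value of order
$\sqrt\Delta$. The true order is $\Delta^2$, because the gains of many octaves
accumulate. This is the order suggested by Fisher's approximate recursion for one
line \cite{Fisher}, and we have shown that collective screening cannot change it.

We return to the exact free energy (\ref{f}) and follow the melting line into the
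disordered regime. Write $f=f_0+\Delta f_1$, so that
\begin{equation}
f_0''=6v\rho-\frac{K^2}{18T}\sum_\alpha\int_k\frac1{(\omega_\alpha+\kappa)^2},
\qquad
\Delta f_1''=\frac{K}{9T^2}\sum_\alpha\int_k
\frac{\Sigma\,\omega_\alpha}{(\omega_\alpha+\kappa)^3}>0 .
\label{fpp}
\end{equation}
Thermal screening is concave in $\rho$, while the screening of quenched stress is
convex. For $\rho\to0$, (\ref{omega}) gives $-f_0''\asymp\rho^{-1}$ and
$f_1''\asymp\rho^{-5/4}$. For large $\rho$ we have $f_0''>0$. Consequently
\begin{equation}
\Delta_{cp}(R_a)=\max_{\rho>0}\frac{-f_0''(\rho)}{f_1''(\rho)}
\label{Dcp}
\end{equation}
is positive, finite, and attained.

There are three cases.
(i) For $0<\Delta<\Delta_{cp}$, $f$ is not convex. As $\mu$ is lowered, the
density jumps between two positive values. We identify the dilute branch, which
owes its dislocations to the disorder, with the amorphous VG, and the dense
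branch with the VL.
(ii) At $\Delta=\Delta_{cp}$, the analytic function $f''$ is nonnegative with
isolated zeros. Then $f$ is strictly convex, so all jumps shrink to zero as
$\Delta\uparrow\Delta_{cp}$. At a zero of $f''$ the response
$\partial\rho/\partial\mu=-1/f''$ diverges.
(iii) For $\Delta>\Delta_{cp}$, $f''>0$ everywhere, and the free energy is
analytic in $\mu$.

The first-order line thus has a critical endpoint for all $K,T,v>0$. By
(\ref{Sigma}) and (\ref{fpp}), $\Delta_{cp}(R_a)$ is continuous, strictly
increasing and unbounded for $R_a\ge1$. At any fixed $\Delta>\Delta_{cp}(1)$, the
endpoint is therefore reached at a unique correlation length $R_a=R_{cp}$.

For a dilute melt all of this is explicit. Put $\theta=(1+2\zeta)/4$, and let
$v\to\infty$ at fixed $K$, $T$, $\Delta$ and $R_a^{2\zeta}\rho_m^\theta$. Then
$R_a\kappa^{1/4}\to\infty$ for $\rho\sim\rho_m$, so only the random manifold part
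of (\ref{Sigma}) matters. The mode $\alpha=1$ is negligible because
$\zeta<\theta$. We make the substitution that led to (\ref{f0}), with dominated
convergence justified by (\ref{omega}), and use
$\int_0^\infty u^{-2\theta}(u^2+\kappa)^{-1/2}du
=\frac12{\rm B}(\theta,\frac12-\theta)\kappa^{-\theta}$, where ${\rm B}$ is the
beta function. Up to $o(\rho_m)$,
\begin{equation}
f=\tilde\mu\rho+\epsilon_0\rho\ln\frac1\rho+v\rho^3-\epsilon_0D\rho^{1-\theta},
\qquad
D=\frac{\Delta K}{T}\,{\rm B}(\theta,\tfrac12-\theta)
\Big(\frac T{4K}\Big)^{\theta}R_a^{-2\zeta}.
\label{dilute}
\end{equation}
It follows that
\begin{equation}
\rho f''/\epsilon_0=-1+3(\rho/\rho_m)^2+\theta(1-\theta)D\rho^{-\theta}.
\label{spinodal}
\end{equation}
This is strictly convex in $\ln\rho$, so it is negative on at most one interval.
In this limit there is exactly one first-order line and one endpoint.

At the endpoint, (\ref{spinodal}) and its derivative vanish. Its two positive
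terms then equal $\theta/(2+\theta)$ and $2/(2+\theta)$, which gives
\begin{equation}
\frac{\rho_{cp}}{\rho_m}=\sqrt{\frac{\theta}{3(2+\theta)}},\qquad
R_{cp}^{2\zeta}=\frac{\theta(1-\theta)(2+\theta)}2\,
{\rm B}(\theta,\tfrac12-\theta)\,\frac{\Delta K}T
\Big(\frac{T}{4K\rho_{cp}}\Big)^{\theta}.
\label{cp}
\end{equation}
Nearby, (\ref{spinodal}) reduces to
$\theta\ln^2(\rho/\rho_{cp})-2\tau/(2+\theta)$, with
$\tau=1-(R_{cp}/R_a)^{2\zeta}$. The double tangent of the corresponding quartic
lies $\sqrt3$ times farther from $\rho_{cp}$ than its inflection points. The
density jump therefore closes as
\begin{equation}
\rho_{\rm VL}-\rho_{\rm VG}\simeq\frac{2\sqrt2}{2+\theta}\,\rho_m\sqrt\tau .
\label{jump}
\end{equation}

For $\zeta=1/5$ we have $\theta=7/20$, and the ratio
$\rho_{cp}/\rho_m=\sqrt{7/141}\approx0.22$ is independent of all material
parameters. The disorder term is proportional to $R_a^{-2/5}\rho^{13/20}$, in
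place of the single-line estimate $R_a^{-1/5}\rho^{9/10}$ of KV. The endpoint
lies at $R_{cp}\propto\rho_m^{-7/8}$. In this regime the two minima merge while
$R_a$ is still much larger than the spacing of dislocations in the melt.

One Hamiltonian thus yields the three regimes proposed by KV. At each finite $N$
there is a BrG in which the dislocation free energy vanishes identically. It
cannot be connected analytically to a state with dislocations, so its boundary
cannot terminate. The amorphous and liquid states are separated by a density
jump that ends at (\ref{Dcp}). We have proved the sharpness of this jump and the
form (\ref{jump}) only for $N\to\infty$; fluctuations should change the critical
exponents at finite $N$. We have not determined the order of the BrG transition
at $N=1$, the constants in (\ref{Lindemann}), or whether the amorphous state
freezes. Like KV, we have omitted small dislocation loops and represented pinning
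by random stresses. Extending the proofs to loops and to the full nonlinear
pinning potential remains open.

\end{document}
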